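\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Stat}{\mathrm{Static}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}

\begin{document}

\title{VCG with Entry Fees is a Nearly Optimal Dynamic Auction,\\ Even without Forecasts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller runs one auction per period for buyers whose private values are independent across buyers and periods. By linking the periods, an incentive compatible and ex-post individually rational \emph{dynamic auction} can earn a revenue $\OPT$ that is arbitrarily larger than the revenue $\Stat$ of the best static auctions. Known optimal dynamic auctions are defined through dynamic programs and need forecasts of all future distributions. Without forecasts, no auction guarantees more than half of $\OPT$ on all instances.

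We show that essentially the whole advantage of dynamic auctions is captured by VCG with explicit entry fees and no forecasts. Our auction earns at least
\[
(1-\eps)\,\OPT-(1+o(1))\ln(1/\eps)\cdot\Stat
\]
and obtains a $1-\eps$ fraction of the optimal welfare. This holds for any number of buyers and periods, any distributions with finite means, and any environment in which buyers are substitutes, including combinatorial auctions with gross substitutes valuations. The bound is tight, including its leading constant. In particular, on instances with $\OPT\ge R\cdot\Stat$, the best competitive ratio without forecasts is exactly $1-(1+o(1))\ln R/R$. We also obtain a closed formula for $\OPT$ up to a lower-order term, and show that the result fails when buyers are complements.
\end{abstract}

\section{Introduction}

A seller who meets the same buyers repeatedly, as an advertising exchange does, can let the terms of each auction depend on earlier bids. This can multiply her revenue by an unbounded factor, even with one buyer, two periods and independent values \citep{PPPR16}. Such gains are the reason to study dynamic auctions, and a line of work has looked for auctions that realize them and are simple enough to run \citep{ADH16,MPTZ16,BMP18,LP18,DLM19,MPTZ19,MPTZ20}.

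We use the model of \citet{MPTZ19}, extended to allow several items per period. There are $k$ buyers and $T$ periods, and each buyer draws a fresh private type in every period. The auction must be \emph{dynamic incentive compatible} whatever the other buyers report, and \emph{ex-post individually rational}. We write $\OPT$ for the optimal revenue and $\Stat$ for the revenue of running an optimal static auction in every period.

Two obstacles remain. The first is structure. \citet{ADH16} and \citet{MPTZ16} reduce the problem to dynamic programming, and \citet{MPTZ19} describe the resulting auctions as maximizers of an ironed virtual welfare. Their virtual values come from the multipliers of a program whose dimension grows with $k$, and their algorithm is for constant $k$. The explicit auctions known for general instances lose a constant factor.

The second obstacle is that optimal auctions use the distributions of all future periods. \citet{MPTZ20} call an auction \emph{non-clairvoyant} if it does not. For one item per period, they give non-clairvoyant auctions that earn $\OPT/3$ with one buyer and $\OPT/5$ with many, and they prove that no non-clairvoyant auction guarantees more than $\OPT/2$. This suggests that a constant fraction of the dynamic revenue can be had only with forecasts.

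We show that both obstacles concern only a lower-order part of the revenue.

\begin{itemize}
\item \emph{One explicit auction is nearly optimal} (Theorem~\ref{thm:formal}). It runs VCG in each period and charges entry fees out of the utility that the buyers have accumulated. It is non-clairvoyant and nearly efficient, and it earns $(1-\eps)\OPT-(1+o(1))\ln(1/\eps)\,\Stat$. The additive term can be restricted to revenue from unusually large surpluses. So the same auction also approaches the full surplus over long horizons with bounded values, a regime studied by \citet{BMP18}.

\item \emph{This is the exact price of not having forecasts} (Theorem~\ref{thm:lower}). The coefficient $\ln(1/\eps)$ cannot be improved, even for one buyer and three periods. On instances with $\OPT\ge R\cdot\Stat$, the optimal non-clairvoyant ratio is $1-(1+o(1))\ln R/R$. Thus the barrier of $1/2$ comes only from instances on which dynamic auctions gain a bounded factor.

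\item \emph{The optimal revenue has a closed form} up to an error $O(\Stat\cdot\log(2+\OPT/\Stat))$ (Corollary~\ref{cor:formula}). It is the VCG revenue plus each buyer's VCG utility in each period, truncated at the total VCG utility he expects from later periods. For one buyer and one item per period, the formula is $\sum_t\E[\min\{v^t,\sum_{\tau>t}\E v^\tau\}]$.
\end{itemize}

The positive results hold for multi-dimensional types whenever buyers are substitutes. With complements, the best non-clairvoyant ratio can tend to $0$ as $R$ grows (Theorem~\ref{thm:complements}). For one item per period, our guarantee also holds against the larger class of Bayesian mechanisms (Theorem~\ref{thm:bayes}). We do not determine the best non-clairvoyant ratio over \emph{all} instances: when $\OPT/\Stat$ is a small constant, our bound can be weaker than that of \citet{MPTZ20}.

\paragraph{Techniques}
The upper bound on $\OPT$ is an optional stopping argument. A buyer's promised utility is a nonnegative martingale, so he keeps at least the information rent of one period, chosen by any stopping rule. We stop when his VCG utility exceeds all the VCG utility he expects afterwards. Stopping at a fixed period instead gives the bound of \citet{LP18}. The use of promised utilities to separate the periods is standard \citep{ADH16,MPTZ16}.

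The auction follows the bank account approach of \citet{MPTZ16,MPTZ20}, in which a buyer's expected utility in a period does not depend on his balance. Their non-clairvoyant auction uses constant shares of every item to fill the account and to spend it, which costs a constant factor. We keep two accounts per buyer. Ordinary surpluses fill a \emph{core} account, which pays the entry fee for a $1-\eps$ share of each auction. A discount of a few standard deviations keeps it solvent, much as in \citet{BMP18}. Rare, large surpluses fill a \emph{tail} account, which is spent on the remaining $\eps$ share. So small a share suffices because surpluses between $\eps K$ and $K$ are worth at most $\ln(1/\eps)$ times the revenue of a posted price. Core--tail decompositions \citep{LY13,BILW14} and entry fees on top of VCG \citep{Yao15} come from static multi-item auctions. Here the cutoff between core and tail is learned online, and the tail is collected in later periods.

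\section{Preliminaries}\label{sec:prelim}

Subscripts index buyers, superscripts index periods, and bold letters denote vectors over buyers. Period $t$ has a finite set of feasible outcomes $(o_1,\dots,o_k)$, where $o_i$ is what buyer $i$ receives. The set is downward closed: replacing any $o_i$ by $\emptyset$ preserves feasibility. The type $v_i^t$ assigns a nonnegative value to each $o_i$, with $v_i^t(\emptyset)=0$. Each type space contains the zero valuation $0$, which may have probability zero. Types are drawn independently from distributions $F_i^t$ with finite expected values, and buyer $i$ learns $v_i^t$ in period $t$. With one item per period, a type is a number in $\mathbb R_+$.

A dynamic mechanism maps the reports $\hat\bv^{1..t}$ to a lottery $\bx^t$ over outcomes and to payments $p_i^t$. The utility of buyer $i$ in period $t$ is $u_i^t=v_i^t(\bx^t)-p_i^t$, where $v_i^t(\bx^t)$ is his expected value for the lottery. All maps are measurable and all payments are integrable. We write $\bv$ for the types of all buyers in all periods, and $v_{-i}$ for the types of all buyers but $i$ in all periods.

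\subsection{Incentive Compatibility and Individual Rationality}

A mechanism is \emph{dynamic incentive compatible} (DIC) if the following holds for every buyer $i$, period $t$, type $v_i^t$, past reports of $i$, and reports $\hat v_{-i}^{1..T}$ of the others. Reporting $v_i^t$ maximizes
\begin{equation}\tag{DIC}
u_i^t+\E_{v_i^{t+1..T}}\Big[\sum_{\tau>t}u_i^\tau\Big],
\end{equation}
where $i$ is truthful after period $t$. It is \emph{ex-post individually rational} (eP-IR) if, under truthful reports,
\begin{equation}\tag{eP-IR}
\sum_{t=1}^T u_i^t\ge0\qquad\text{for all $i$ and all $\bv$.}
\end{equation}
$\OPT$ is the supremum of the expected revenue $\Rev$ over mechanisms with both properties. A \emph{non-clairvoyant} mechanism specifies a DIC and eP-IR mechanism for every instance, in such a way that its rules in period $t$ depend only on the outcome sets and distributions of periods $1,\dots,t$.

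\subsection{VCG and Substitutes}

Let $\SW^t(S)$ be the largest total value that the buyers in $S$ can obtain in period $t$. The \emph{surplus} of buyer $i$ is
\[
s_i^t=\SW^t([k])-\SW^t([k]\setminus\{i\}).
\]
This is his utility in the VCG auction, so the VCG revenue is $\VCG^t=\SW^t([k])-\sum_is_i^t$. We put $\VCG=\sum_t\E[\VCG^t]$. Except in Theorem~\ref{thm:complements}, we assume that \emph{buyers are substitutes}:
\begin{equation}\label{eq:subs}\tag{SUB}
\SW^t([k])-\SW^t([k]\setminus S)\ \ge\ \sum_{i\in S}s_i^t\qquad\text{for all $S\subseteq[k]$ and all types.}
\end{equation}
This standard condition \citep{BO02} holds whenever $\SW^t$ is submodular. Examples are a single item, matroid constraints, position auctions, and combinatorial auctions with gross substitutes valuations \citep{AM02}.

Fix $y\ge0$, not depending on the current report of $i$. In \emph{VCG with surcharge $y$}, if the reported surplus of $i$ is at least $y$, he receives his VCG allocation and pays his VCG price plus $y$. Otherwise he receives and pays nothing. Every report gives him utility $0$ or at most $s_i^t-y$, and the truth gives $(s_i^t-y)^+$, so the truth is optimal. By downward closure, different buyers can face different surcharges or be excluded.

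\subsection{Benchmarks}

A \emph{static mechanism} is a one-period mechanism $(\bx,\boldsymbol\pi)$ that is dominant-strategy incentive compatible and individually rational, with payments $\pi_i\ge0$. Define
\[
\Stat=\sum_t\sup\E\Big[\sum_i\pi_i\Big],\qquad
\Stat_z=\sum_t\sup\E\Big[\sum_i\pi_i\,\one[s_i^t>z]\Big]\quad(z\ge0),
\]
where the $t$-th supremum is over static mechanisms for period $t$. Thus $\Stat_z\le\Stat$ counts only payments from buyers whose surplus exceeds $z$. With one item, $\Stat$ is the total revenue of the auctions of \citet{Mye81}.

Conditional on $v_{-i}$, the surpluses $s_i^1,\dots,s_i^T$ are independent. Let
\[
w_i^t=\E_{v_i^t}[s_i^t],\qquad K_i^t=\sum_{\tau>t}w_i^\tau ,
\]
which are functions of $v_{-i}$. The \emph{truncated welfare} is
\[
\Phi_z=\VCG+\sum_{i}\sum_t\E\big[\min\{s_i^t,\max\{z,K_i^t\}\}\big],\qquad \Phi=\Phi_0 .
\]
To interpret $\Phi$, think of the seller as taking a surplus back through entry fees for later auctions. The buyer will pay at most $K_i^t$ in total to enter them, so the part of $s_i^t$ above $K_i^t$ is out of reach.

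\section{The Structure of Nearly Optimal Dynamic Auctions}\label{sec:structure}

\begin{theorem}[Informal]\label{thm:informal}
Up to a multiple of the static revenue, no dynamic auction earns more than the truncated welfare, and VCG with entry fees earns almost all of it without forecasts.
\end{theorem}

We first prove the upper bound, then define the auction and analyze its revenue. Theorem~\ref{thm:formal} is the formal statement.

\subsection{An upper bound by optional stopping}

Fix any DIC and eP-IR mechanism. Define the \emph{promised utility}
\[
G_i^t=\E\Big[\sum_{\tau=1}^Tu_i^\tau\ \Big|\ v_i^{1..t},v_{-i}\Big],
\]
which is nonnegative by eP-IR. Write $G_i^t(\hat v)$ for its value when $v_i^t$ is replaced by $\hat v$. The \emph{rent} and the \emph{static payment} of period $t$ are
\[
r_i^t=G_i^t(v_i^t)-G_i^t(0),\qquad \pi_i^t=v_i^t(\bx^t)-r_i^t .
\]
A \emph{stopping time for $i$} is a random variable $\nu_i\in[T]\cup\{\infty\}$ such that each event $\{\nu_i=t\}$ is determined by $v_i^{1..t}$ and $v_{-i}$.

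\begin{lemma}\label{lem:rent}
If the types of all periods other than $t$ are fixed, $(\bx^t,\boldsymbol\pi^t)$ is a static mechanism. Moreover $0\le r_i^t\le\min\{G_i^t,v_i^t(\bx^t)\}$, and for all stopping times $\nu_1,\dots,\nu_k$,
\begin{equation}\label{eq:stop}
\Rev\ \le\ \sum_t\E\Big[\sum_{i:\,\nu_i=t}\pi_i^t+\sum_{i:\,\nu_i\ne t}v_i^t(\bx^t)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $i$ has type $v$ in period $t$, reports $\hat v$, and is truthful in all other periods. His expected total utility is
\[
G_i^t(\hat v)+v(\bx^t(\hat v))-\hat v(\bx^t(\hat v))=G_i^t(0)+v(\bx^t(\hat v))-\pi_i^t(\hat v).
\]
By DIC this is maximized at $\hat v=v$, so $(\bx^t,\boldsymbol\pi^t)$ is incentive compatible. Note that $\pi_i^t(0)=0$. Taking $v=0$ gives $\pi_i^t(\hat v)\ge0$, hence $r_i^t\le v_i^t(\bx^t)$. Taking $\hat v=0$ gives $r_i^t\ge0$. Also $r_i^t\le G_i^t$, since $G_i^t(0)\ge0$.

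Because $G_i^T\ge0$ and $G_i^t$ is a martingale in the types of $i$,
\[
\E[G_i^T]\ge\sum_t\E\big[G_i^T\one[\nu_i=t]\big]=\sum_t\E\big[G_i^t\one[\nu_i=t]\big]\ge\sum_t\E\big[r_i^t\one[\nu_i=t]\big].
\]
Substitute this into $\Rev=\sum_{i,t}\E[v_i^t(\bx^t)]-\sum_i\E[G_i^T]$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
For every $z\ge0$, $\OPT\le\Phi_z+\Stat_z$.
\end{lemma}

\begin{proof}
Let $\nu_i$ be the first $t$ with $s_i^t>\max\{z,K_i^t\}$. It is a stopping time because $K_i^t$ depends only on $v_{-i}$. Let $S^t=\{i:\nu_i=t\}$.

Every $i\in S^t$ has $s_i^t>z$. By the first claim of Lemma~\ref{lem:rent}, the payments in \eqref{eq:stop} therefore contribute at most $\Stat_z$. For the values, \eqref{eq:subs} gives
\[
\sum_{i\notin S^t}v_i^t(\bx^t)\le\SW^t([k]\setminus S^t)\le\SW^t([k])-\sum_{i\in S^t}s_i^t=\VCG^t+\sum_{i\notin S^t}s_i^t .
\]
Fix $i$ and condition on $v_{-i}$. The surpluses after period $t$ are independent of $\{\nu_i=t\}$ and have total mean $K_i^t$. Hence
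\begin{equation}\label{eq:trunc}
\E\sum_ts_i^t\one[\nu_i\ne t]=\E\sum_t\big(s_i^t\one[\nu_i>t]+K_i^t\one[\nu_i=t]\big)\le\sum_t\E\min\{s_i^t,\max\{z,K_i^t\}\}.
\end{equation}
The inequality holds term by term, by the definition of $\nu_i$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{VCG with entry fees}

Fix $\eps\in(0,1/3]$ and put $\kappa=1+\sqrt{2\ln(1/\eps)}$. The auction treats each buyer separately, so we drop the index $i$. In its description, $s^t$ is the surplus as a function of the buyer's own type, with the others' reports held fixed. Probabilities and expectations refer to his own type only.

\begin{framed}
\noindent\textbf{The auction $\EF(\eps)$.} The buyer has a core account and a tail account, with initial balances $a^0=b^0=0$. In period $t$:
\begin{enumerate}
\item \emph{Cutoff.} Let $J^t=\min\{y\ge0:\sum_{\tau\le t}\Pr[s^\tau>y]\le1\}$. Split the surplus into $\ell^t=\min\{s^t,J^t\}$ and $h^t=(s^t-J^t)^+$. Let $w^t=\E s^t$ and $m^t=\E\ell^t$.
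\item \emph{Discount.} Let $\sigma^t=\big(\sum_{\tau\le t}\E[(\ell^\tau)^2]\big)^{1/2}$ and $d^t=\min\{m^t,\ \kappa\sigma^t-\sum_{\tau<t}d^\tau\}$.
\item \emph{Entry fee.} Charge $(1-\eps)\varphi^t+\psi^t$, where
\[
\varphi^t=\min\{a^{t-1},\,m^t-d^t\},\qquad\psi^t=\min\{b^{t-1},\,\eps w^t\}.
\]
\item \emph{Auction.} Let $\alpha^t=(\varphi^t+d^t)/m^t$ and $\beta^t=\psi^t/w^t$, with $\alpha^t=1$ if $m^t=0$ and $\beta^t=0$ if $w^t=0$. With probability $(1-\eps)\alpha^t+\beta^t$, the buyer faces VCG with no surcharge. With probability $(1-\eps)(1-\alpha^t)$, he faces VCG with surcharge $J^t$. Otherwise he is excluded.
\item \emph{Update.} Evaluating $\ell^t$ and $h^t$ at his report, set
\[
a^t=a^{t-1}-\varphi^t+\alpha^t\ell^t,\qquad b^t=b^{t-1}-\psi^t+(1-\eps)h^t .
\]
\end{enumerate}
\end{framed}

Both $J^t$ and $\sigma^t$ are nondecreasing in $t$. By induction, $0\le d^t\le m^t$, $\sum_{\tau\le t}d^\tau\le\kappa\sigma^t$, and both balances are nonnegative. Hence $\alpha^t\in[0,1]$ and $\beta^t\in[0,\eps]$, so the lottery is well defined. The seller never pays a buyer. For explicitly listed finite supports, a period requires only polynomially many VCG computations and sums.

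\begin{lemma}\label{lem:ic}
$\EF(\eps)$ is non-clairvoyant, DIC and eP-IR.
\end{lemma}

\begin{proof}
No future distribution is used. Fix all reports of the other buyers. Then $J^t,w^t,m^t,d^t$ are constants. The fee and the probabilities in period $t$ do not depend on the buyer's current report, so the truth maximizes his utility in that period. Using $s^t=\ell^t+h^t$, this utility is
\begin{equation}\label{eq:stage}
u^t=(1-\eps)(\alpha^t\ell^t+h^t-\varphi^t)+\beta^ts^t-\psi^t .
\end{equation}
Since $\alpha^tm^t=\varphi^t+d^t$ and $\beta^tw^t=\psi^t$, its expectation is $(1-\eps)(w^t-m^t+d^t)$, whatever the balances are. So a report does not affect the expected utility of later periods, which gives DIC. Summing \eqref{eq:stage} gives $\sum_{\tau\le t}u^\tau\ge(1-\eps)a^t+b^t\ge0$, which gives eP-IR.
\end{proof}

\subsection{The revenue from the two accounts}

Throughout this subsection, all buyers are truthful, and we fix a buyer and condition on the types of the others. We first show that the core account rarely runs short.

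\begin{lemma}\label{lem:solvent}
For every $t$, $\Pr[\alpha^t<1]\le\eps$.
\end{lemma}

\begin{proof}
Let $Z^t=\sum_{\tau\le t}\alpha^\tau(\ell^\tau-m^\tau)$, so that $a^t=\sum_{\tau\le t}d^\tau+Z^t$. If $\alpha^t<1$, then $0\le a^{t-1}<m^t-d^t$. In that case $d^t<m^t$, so $\sum_{\tau\le t}d^\tau=\kappa\sigma^t$. Therefore
\[
\kappa\sigma^t+Z^{t-1}=a^{t-1}+d^t<m^t\le\sigma^t .
\]
In particular $\sigma^t>0$ and $Z^{t-1}<-(\kappa-1)\sigma^t$.

For $\eta\ge0$ and $\alpha\in[0,1]$, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
\[
\E e^{-\eta\alpha(\ell^\tau-m^\tau)}\le e^{\eta\alpha m^\tau}\Big(1-\eta\alpha m^\tau+\tfrac{\eta^2}{2}\E[(\ell^\tau)^2]\Big)\le\exp\Big(\tfrac{\eta^2}{2}\E[(\ell^\tau)^2]\Big).
\]
Each $\alpha^\tau$ is determined before period $\tau$, so $\E e^{-\eta Z^{t-1}}\le e^{\eta^2(\sigma^t)^2/2}$. Markov's inequality with $\eta=(\kappa-1)/\sigma^t$ bounds the probability by $e^{-(\kappa-1)^2/2}=\eps$.
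\end{proof}

Now fix $z\ge0$. It appears only in the analysis. Put $J=J^T$ and
\[
n(y)=\sum_t\Pr[s^t>y],\qquad \mu^t=\sup_{y\ge z}\,y\Pr[s^t>y],\qquad\mu=\sum_t\mu^t .
\]
Here $\mu$ is the revenue available from surcharges of at least $z$. We have
\begin{equation}\label{eq:facts}
n(y)\le1\ \text{ for }y\ge J,\qquad y\,n(y)\le\mu\ \text{ for }y\ge z,\qquad J\le\max\{z,\mu\}.
\end{equation}
The first two facts are immediate. For the third, each $y\in[z,J)$ has $n(y)>1$, and hence $y\le\mu$.

\begin{lemma}[Core]\label{lem:core}
Let $L=\sum_t\E\min\{s^t,J\}$. Then
\[
\E\sum_t\varphi^t\ \ge\ (1-2\eps)L-(1+\sqrt2\kappa)\mu-\Big(1+\frac{\kappa^2}{4\eps}\Big)z .
\]
\end{lemma}

\begin{proof}
Since $\varphi^t=\alpha^tm^t-d^t$, Lemma~\ref{lem:solvent} gives $\E\sum_t\varphi^t\ge(1-\eps)\sum_tm^t-\kappa\sigma^T$.

We first compare the online cutoffs $J^t$ with the final cutoff $J$:
\[
L-\sum_tm^t=\int_0^J\sum_{t:\,J^t\le y}\Pr[s^t>y]\ud y\le J\le z+\mu .
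\]
Indeed, the periods with $J^t\le y$ form a prefix, and the definition of the last cutoff in that prefix bounds the integrand by $1$.

Next, $(\sigma^T)^2\le\sum_t\E[\min\{s^t,J\}^2]=\int_0^J2y\,n(y)\ud y$. The part of the integral below $z$ equals $\sum_t\E[\min\{s^t,J,z\}^2]\le zL$. The part above $z$ is empty unless $J>z$, and then it is at most $2\mu J\le2\mu^2$ by \eqref{eq:facts}. Thus
\[
\kappa\sigma^T\le\kappa\sqrt{zL}+\sqrt2\kappa\mu\le\eps L+\frac{\kappa^2z}{4\eps}+\sqrt2\kappa\mu .
\]
Combining the three estimates proves the lemma.
\end{proof}

\begin{lemma}[Tail]\label{lem:tail}
Let $g^t=(\min\{s^t,\eps K^t\}-J)^+$ and $Q=\sum_t\E g^t$. Then
\[
\E\sum_t\psi^t\ \ge\ (1-\eps)(Q-\mu-z/2).
\]
\end{lemma}

\begin{proof}
Fix $t$ and a realization of the types. If $\psi^\tau=\eps w^\tau$ for every $\tau>t$, the tail fees total at least $\eps K^t$. Otherwise some later fee empties the tail account, and by then the deposit $(1-\eps)h^t$ has been paid in full. Since $J^t\le J$, we have $g^t\le\min\{h^t,\eps K^t\}$. Hence $\sum_\tau\psi^\tau\ge(1-\eps)\max_tg^t$.

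The $g^t$ are independent, and $\sum_t\Pr[g^t>y]\le n(J+y)$ for $y\ge0$. Bonferroni's inequality gives
\[
\Pr\big[\max_tg^t>y\big]\ge\sum_t\Pr[g^t>y]-\tfrac12\,n(J+y)^2 .
\]
Integrating, $\E\max_tg^t\ge Q-\frac12\int_J^\infty n(y)^2\ud y$. By \eqref{eq:facts}, this integral is at most $z+\int_0^\infty\min\{1,\mu/y\}^2\ud y=z+2\mu$.
\end{proof}

From now on, let
\[
C(\eps)=\ln(1/\eps)+2\sqrt{\ln(1/\eps)}+5 .
\]

\begin{lemma}[Entry fees]\label{lem:fees}
Let $\Psi=\sum_t\E\min\{s^t,\max\{z,J,K^t\}\}$. The buyer's expected entry fees total at least
\[
(1-3\eps)\Psi-(C(\eps)-1)\,\mu-C(\eps)\,z/\eps .
\]
\end{lemma}

\begin{proof}
The fees are $(1-\eps)\sum_t\varphi^t+\sum_t\psi^t$. By Lemmas~\ref{lem:core} and~\ref{lem:tail}, their expectation is at least
\[
(1-3\eps)(L+Q)-(2+\sqrt2\kappa)\mu-\Big(\frac32+\frac{\kappa^2}{4\eps}\Big)z .
\]
Observe that $L+Q=\sum_t\E\min\{s^t,\max\{J,\eps K^t\}\}$. Therefore
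\[
\Psi-(L+Q)=\sum_t\int_{\max\{J,\eps K^t\}}^{\max\{z,J,K^t\}}\Pr[s^t>y]\ud y .
\]
The levels $y<z$ contribute at most $z$ in total, because $n(y)\le1$ for $y\ge J$. In the $t$-th integral, every other level lies in $[\eps K^t,K^t]$ and has $\Pr[s^t>y]\le\mu^t/y$. These levels contribute at most $\mu^t\ln(1/\eps)$. So $L+Q\ge\Psi-z-\mu\ln(1/\eps)$.

The coefficient of $\mu$ is now $\ln(1/\eps)+2+\sqrt2\kappa\le C(\eps)-1$. The coefficient of $z$ is $5/2+\kappa^2/(4\eps)$. It is at most $C(\eps)/\eps$, since $\kappa^2\le2+4\ln(1/\eps)$ and $\eps\le1/3$.
\end{proof}

\subsection{Summary}

We can now state Theorem~\ref{thm:informal} formally.

\begin{theorem}[Formal]\label{thm:formal}
Suppose that buyers are substitutes, and let $\eps\in(0,1/3]$. The auction $\EF(\eps)$ is non-clairvoyant, DIC and eP-IR. Its expected welfare is at least $1-2\eps$ times the optimal welfare. For every $z\ge0$, its revenue satisfies
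\begin{align}
\Rev&\ge(1-3\eps)\,\Phi_z-(C(\eps)-1)\,\Stat_z-C(\eps)\,kz/\eps\label{eq:vsphi}\\
&\ge(1-3\eps)\,\OPT-C(\eps)\,(\Stat_z+kz/\eps).\label{eq:vsopt}
\end{align}
In particular, $\Rev\ge(1-3\eps)\OPT-C(\eps)\,\Stat$.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:ic}. Given $v_{-i}$, the variable $\alpha_i^t$ is independent of $v_i^t$, and its mean is at least $1-\eps$ by Lemma~\ref{lem:solvent}. So each buyer faces VCG without a surcharge with probability at least $(1-\eps)^2$, whatever his current type. This proves the welfare bound, and shows that VCG prices contribute at least $(1-2\eps)\VCG$ to the revenue.

Next,
\begin{equation}\label{eq:mu}
\sum_i\E[\mu_i]\le\Stat_z .
\end{equation}
To see this, in period $t$ give each buyer $i$ a surcharge $y\ge z$, depending on $v_{-i}^t$, that nearly attains $\mu_i^t$. This is a static mechanism, and it collects at least $y$ from $i$ whenever $s_i^t>y$.

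Summing Lemma~\ref{lem:fees} over the buyers and adding the VCG prices gives \eqref{eq:vsphi}. Lemma~\ref{lem:upper} then gives \eqref{eq:vsopt}. For the last claim, take $z=0$.
\end{proof}

The parameter $z$ shows that only large surpluses cause the additive loss. For example, if all values are at most $z$, then $\Stat_z=0$ and $\Phi_z$ is the optimal welfare $W$. For $W\ge9kz$, the choice $\eps=\sqrt{kz/W}$ earns $W-O\big(\sqrt{kzW}\,\log(W/kz)\big)$.

\begin{corollary}[A formula for the optimal revenue]\label{cor:formula}
If $\Stat>0$, then
\[
\Phi-O\big(\Stat\cdot\ln(3+\Phi/\Stat)\big)\ \le\ \OPT\ \le\ \Phi+\Stat .
\]
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:upper} and \eqref{eq:vsphi} with $z=0$ and $\eps=\Stat/(3\,\Stat+\Phi)$.
\end{proof}

\section{The Exact Price of Non-Clairvoyance}\label{sec:lower}

Let $\rho(R)$ be the supremum of the ratios $\Rev/\OPT$ that a non-clairvoyant mechanism can guarantee on all instances with substitutes and $\OPT\ge R\cdot\Stat$. The mechanism may know $R$.

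\begin{theorem}\label{thm:lower}
The following hold. Each impossibility already holds for one buyer, one item per period and $T=3$.
\begin{enumerate}
\item[(i)] If a non-clairvoyant mechanism earns $(1-\eps)\OPT-C\cdot\Stat$ on every instance, where $\eps\in(0,1)$ and $C\ge0$, then $C\ge\ln(1/\eps)-2$.
\item[(ii)] For all sufficiently large $R$,
\[
\frac{\ln R-\ln\ln R-1}{R}\ \le\ 1-\rho(R)\ \le\ \frac{\ln R+2\sqrt{\ln R}+8}{R}.
\]
\item[(iii)] No single non-clairvoyant mechanism has $\Rev/\OPT\to1$ uniformly as $\OPT/\Stat\to\infty$. So a parameter such as $\eps$ is necessary.
\end{enumerate}
\end{theorem}

The idea is as follows. In period $2$, the seller must allocate almost always, in case period $3$ lets her collect the resulting surplus. She then has almost nothing left to sell to a buyer who was lucky in period $1$.

We use the following contract from \citet{PPPR16}.

\begin{lemma}\label{lem:contract}
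For one buyer and one item per period, if $v^t\le Y$ almost surely and $\E v^{t+1}\ge Y>0$, then $\OPT\ge\E v^t$.
\end{lemma}

\begin{proof}
In period $t$, allocate the item and charge $p=\min\{\hat v^t,Y\}$. In period $t+1$, give the item away with probability $p/\E v^{t+1}$. Every report yields expected utility $v^t$, and a truthful buyer never has negative utility.
\end{proof}

For $Y\ge c>0$, let $\mathrm{ER}(c,Y)$ be the distribution on $[0,Y]$ with $\Pr[v>y]=\min\{1,c/y\}$ for $y<Y$. Its monopoly revenue is $c$ and its mean is $c(1+\ln(Y/c))$. Fix $\eps,\delta\in(0,1)$ and $\lambda\ge\ln(1/\eps)$. For $H\ge e^\lambda$, define three distributions.
\begin{itemize}
\item $F^1$ is supported on $[0,H]$, with $\Pr[v^1>y]=\min\{e^\lambda/H,\,1/y\}$ for $y<H$. Its monopoly revenue is $1$ and its mean is $1+\lambda$.
\item $F^2=\mathrm{ER}(\delta,Y)$, with $Y$ chosen so that the mean is $H$.
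\item $F^3=\mathrm{ER}(\delta,Y')$, with $Y'$ chosen so that the mean is $Y$.
\end{itemize}
Instance $B_H$ is $(F^1,F^2,F^3)$. Instance $A_H$ is the same, except that $v^3=0$. By Lemma~\ref{lem:contract},
\[
\OPT(A_H)\ge1+\lambda,\quad\Stat(A_H)=1+\delta,\qquad\OPT(B_H)\ge H,\quad\Stat(B_H)=1+2\delta .
\]

\begin{lemma}\label{lem:hard}
Fix $C\ge0$. If a non-clairvoyant mechanism earns $(1-\eps)\OPT-C\cdot\Stat$ on $B_H$ for all large $H$, then
\[
\limsup_{H\to\infty}\Rev(A_H)\ \le\ 2+\delta+\lambda-\ln(1/\eps).
\]
\end{lemma}

\begin{proof}
Below, $O(1)$ denotes quantities bounded independently of $H$. The welfare $X=\E[v^2x^2]$ of period $2$ is the same in both instances. On $B_H$, inequality \eqref{eq:stop} with $\nu=3$ gives $\Rev(B_H)\le(1+\lambda)+X+\delta$. So the hypothesis implies $X\ge(1-\eps)H-O(1)$.

Now consider $A_H$. Let $\gamma=G^1(0)$ and $f(v^1)=\E_{v^2}[r^2]$. By Lemma~\ref{lem:rent},
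\[
f(v^1)\le\E_{v^2}[G^2]=G^1=\gamma+r^1\le\gamma+v^1,\qquad f(v^1)\le\E v^2=H .
\]
Moreover $\E f=X-\E\pi^2\ge X-\delta$. Taking expectations in the first inequality gives $\gamma\ge(1-\eps)H-O(1)$. Hence $f(v^1)-\gamma\le\min\{v^1,\eps H+O(1)\}$.

The buyer's expected total utility is $\E G^1=\gamma+\E r^1$, and period $3$ has no welfare. Therefore
\begin{align*}
\Rev(A_H)&=\E[\pi^1+r^1+\pi^2+r^2]-\gamma-\E r^1\\
&=\E[\pi^1+\pi^2]+\E[f-\gamma]\ \le\ 1+\delta+\E\min\{v^1,\eps H+O(1)\}.
\end{align*}
Since $\eps H\ge e^{-\lambda}H$, we have $\E\min\{v^1,\eps H\}=1+\lambda-\ln(1/\eps)$. The $O(1)$ term adds at most $O(1)\cdot\Pr[v^1>\eps H]$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Take $\lambda=\ln(1/\eps)$. Lemma~\ref{lem:hard} and the guarantee on $A_H$ give $(1-\eps)(1+\lambda)-C(1+\delta)\le2+\delta$. Let $\delta\to0$ and use $\eps(1+\lambda)\le1$.

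(ii) The upper bound on $1-\rho(R)$ is Theorem~\ref{thm:formal} for $\EF(1/R)$. For the lower bound, suppose that a mechanism guarantees the ratio $1-\eps$, where $1/R\le\eps\le\ln R/R$. Take $1+\lambda=R(1+\delta)$, so that $\lambda\ge R-1\ge\ln(1/\eps)$. For large $H$, both instances have $\OPT\ge R\cdot\Stat$. Lemma~\ref{lem:hard} with $C=0$ gives
\[
(1-\eps)(1+\lambda)\le2+\delta+\lambda-\ln(1/\eps).
\]
Letting $\delta\to0$, we get $\eps R\ge\ln(1/\eps)-1\ge\ln R-\ln\ln R-1$. For large $R$ this rules out $\eps=1/R$, and hence every smaller $\eps$ too.

(iii) Such a mechanism satisfies the hypothesis of Lemma~\ref{lem:hard} for every $\eps$, with $C=0$. Take $\lambda=\ln(1/\eps)$. For large $H$, the mechanism earns at most $3$ on $A_H$, while $\OPT\ge1+\lambda$ and $\Stat\le2$. Letting $\eps\to0$ gives a contradiction.
\end{proof}

Finally, the assumption \eqref{eq:subs} cannot be dropped. We prove the following in Appendix~\ref{app:complements}.

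\begin{theorem}\label{thm:complements}
For every integer $m\ge2$, there is a downward-closed environment with one value per buyer and $T=2$ in which the following holds. For every non-clairvoyant mechanism, some instance has $\OPT\ge(m/3)\,\Stat$ and $\Rev\le(5/m)\,\OPT$.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{thm:complements}}\label{app:complements}

There are $m$ groups of $N$ buyers. In each period, the seller may serve any subset of a single group. Let $H=e^{m-1}$. In period $1$, all values are drawn from $\mathrm{ER}(1,H)$, which has mean $m$. There is one instance for each group $j$. In period $2$ of instance $j$, the members of group $j$ draw from a distribution $\mathrm{ER}(1,Y)$ with mean $H$, and all other values are $0$.

By the law of large numbers in $L^1$, we can choose $N$ so large that
\[
\E\max_j\sum_{i\in\text{group }j}v_i^1\le2Nm,\qquad
H\cdot\E\max_j\#\{i\in\text{group }j:v_i^1=H\}\le2N .
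\]
Offering the contract of Lemma~\ref{lem:contract} to every member of group $j$ shows that $\OPT\ge Nm$ in instance $j$.

Next we bound $\Stat$. Given the other values, a static mechanism is a lottery over posted prices for buyer $i$ \citep{Mye81}. In period $1$, a price at most $H$ earns at most $1$, and a higher price earns nothing. Since $\Pr[v_i^1=H]=1/H$,
\[
\E\pi_i\le\E[x_i(H,v_{-i}^1)]=H\cdot\E\big[x_i\one[v_i^1=H]\big].
\]
Summing over $i$, period $1$ yields at most $2N$. Period $2$ yields at most $N$. Hence $\Stat\le3N$.

A non-clairvoyant mechanism uses the same first-period allocation in all $m$ instances, and its expected welfare in that period is at most $2Nm$. So some group $j$ receives expected value at most $2N$. In instance $j$, apply \eqref{eq:stop} with $\nu_i=2$ for the members of group $j$ and $\nu_i=1$ for everyone else. (Lemma~\ref{lem:rent} does not use \eqref{eq:subs}.) This gives $\Rev\le2N+\Stat\le5N$. \qed

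\section{Bayesian Mechanisms}\label{app:bayes}

Consider one item per period. Call a mechanism \emph{Bayesian} if it is eP-IR and satisfies (DIC) only in expectation over the truthful reports of the other buyers in all periods. This is the requirement when buyers observe nothing but their own values. It is implied by Bayesian incentive compatibility under any more informative feedback. Let $\OPT_B\ge\OPT$ be the optimal revenue of such mechanisms.

\begin{theorem}\label{thm:bayes}
With one item per period, $\EF(\eps)$ earns at least $(1-3\eps)\,\OPT_B-(C(\eps)+4)\,\Stat$.
\end{theorem}

\begin{proof}
Let $M^t$ be the revenue of Myerson's auction in period $t$, so $\Stat=\sum_tM^t$. Recall that $M^t$ is also optimal among one-period Bayesian mechanisms \citep{Mye81}. Let $\Psi_i$ be as in Lemma~\ref{lem:fees} with $z=0$. By that lemma and \eqref{eq:mu}, it suffices to prove
\begin{equation}\label{eq:bayes}
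\OPT_B\le\sum_i\E\Psi_i+5\,\Stat .
\end{equation}

Repeat the proof of Lemma~\ref{lem:rent} with promised utilities and allocation probabilities conditioned on $v_i^{1..t}$ alone. The resulting payments $\pi_i^t$ are nonnegative. Averaged over earlier periods, they and $\bx^t$ form a one-period mechanism that is Bayesian incentive compatible and individually rational, so $\sum_i\E\pi_i^t\le M^t$. Inequality \eqref{eq:stop} holds for all stopping times $\nu_i$ that depend only on the values of $i$.

Let $y_i^t=(v_i^t-2M^t)^+$ and $\bar K_i^t=\sum_{\tau>t}\E y_i^\tau$, and let $\nu_i$ be the first $t$ with $y_i^t>\bar K_i^t$. There is only one item, so $\sum_{i:\nu_i\ne t}v_i^tx_i^t\le2M^t+\sum_{i:\nu_i\ne t}y_i^t$. The computation in \eqref{eq:trunc} then gives
\begin{equation}\label{eq:bayes2}
\OPT_B\le3\,\Stat+\sum_{i,t}\E\min\{y_i^t,\bar K_i^t\}.
\end{equation}

We now compare $y_i^t$ with the surplus $s_i^t=(v_i^t-\theta_i^t)^+$, where $\theta_i^t=\max_{j\ne i}v_j^t$ (and $\theta_i^t=0$ if $k=1$). Condition on $v_{-i}$ and let $D_i=\sum_t\E_{v_i^t}(y_i^t-s_i^t)^+$. Then $\bar K_i^t\le K_i^t+D_i$. Writing $J_i$ for the final cutoff of buyer $i$, we get
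\[
\min\{y_i^t,\bar K_i^t\}\le\min\{s_i^t,\max\{J_i,K_i^t\}\}+D_i\one[s_i^t>J_i]+(y_i^t-s_i^t)^+ .
\]
Since $\sum_t\Pr[s_i^t>J_i]\le1$, the conditional expectations of the right-hand side sum to at most $\Psi_i+2D_i$.

It remains to bound $\sum_i\E D_i$. Periods with $M^t=0$ have all values zero and contribute nothing. In any other period, posting the price $u$ shows that $\Pr[\max_jv_j^t>u]\le M^t/u$. For $u\ge2M^t$, independence then gives $\sum_i\Pr[v_i^t>u]\le-\ln(1-M^t/u)\le2M^t/u$. Since $(y_i^t-s_i^t)^+=(\min\{v_i^t,\theta_i^t\}-2M^t)^+$,
\[
\sum_i\E(y_i^t-s_i^t)^+=\int_{2M^t}^\infty\sum_i\Pr[v_i^t>u]\Pr[\theta_i^t>u]\ud u\le\int_{2M^t}^\infty\frac{2(M^t)^2}{u^2}\ud u=M^t .
\]
Hence $\sum_i\E D_i\le\Stat$, and \eqref{eq:bayes2} implies \eqref{eq:bayes}.
\end{proof}

\end{document}
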